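\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introtheo}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\DeclareMathOperator{\PER}{PER}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of period spectrum rigidity for interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fuhrmann, Gr\"oger and Passeggi showed that a continuous interval map with dense points of prime period, and in particular a topologically mixing one, is determined by its periodic orbits, viewed as unordered sets.
We give a proof which takes about a page and uses only the intermediate value theorem and arithmetic modulo a prime.
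We also recover their theorems on the second iterate of a map with dense periodic points and on basic sets.
\end{abstract}

\maketitle

\section{Introduction}

Much of the dynamics of an interval map is reflected in its periodic orbits.
They constrain one another through the forcing relation \cite{MN}, and every recurrent point is a limit of periodic ones \cite{CH}.
In the classical theory, an orbit comes with the order in which it is traversed.
Fuhrmann, Gr\"oger and Passeggi \cite{FGP} recently discarded this order and asked, in effect:
\begin{center}
Can a map be recovered from the finite sets that it permutes cyclically?
\end{center}
They obtained a positive answer for mixing interval maps.
The purpose of this note is to give a much shorter proof.

Intervals are always non-degenerate, and $\I\subseteq\R$ is an arbitrary interval, not necessarily closed or bounded.
For a continuous map $f\colon\I\to\I$, the \emph{period spectrum} $\PER(f)$ is the collection of its periodic orbits, each regarded as a subset of $\I$.
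Period means least period.
The map is \emph{topologically mixing} if, for all non-empty open $U,V\subseteq \I$, the set $f^n(U)$ meets $V$ for every large $n$.
The main theorem of \cite{FGP} reads as follows.

\begin{introtheo}\label{thm:prime}
Let $f,g\colon\I\to\I$ be continuous with $\PER(f)=\PER(g)$.
If the points of prime period are dense in $\I$, then $f=g$.
In particular, $f=g$ whenever $f$ is topologically mixing.
\end{introtheo}

Density of all periodic points is not enough for this conclusion \cite[Section~5]{FGP}.
It does determine the second iterate, and there is a similar statement on each basic set of Blokh's spectral decomposition.
These are the other two main results of \cite{FGP}, and we prove them as well.

\begin{introtheo}\label{thm:dense}
Let $f,g\colon\I\to\I$ be continuous with $\PER(f)=\PER(g)$.
If the periodic points are dense in $\I$, then $f^2=g^2$.
\end{introtheo}

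\begin{introtheo}\label{thm:basic}
Let $\I$ be compact and let $f,g\colon\I\to\I$ be continuous with $\PER(f)=\PER(g)$.
Then $f$ and $g$ have the same basic sets.
If $B$ is the basic set of a cycle of $p$ intervals of $f$, then $f^{2p}=g^{2p}$ on $B$.
\end{introtheo}

We keep the two-step plan of \cite{FGP}.
The period spectrum determines whether a given iterate moves a given periodic point to the left or to the right, and these directions determine the map on each orbit of prime period.
What we change is the proof of both steps.

For the combinatorial step, \cite{FGP} studies words of return times by means of a lemma of Lyndon and Sch\"utzenberger \cite{LS}.
We simply add up, modulo the period, the times at which a point is moved to the left.

The dynamical step is the harder one.
In \cite{FGP}, one takes the first time $n$ at which the directions disagree and works between fixed points of $f^n$.
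This leads to a classification of fixed points into local types, and to a seven-part lemma on how the types change under iteration.
We induct on the period alone, and cut $\I$ at \emph{all} points of smaller period.
At times which move an endpoint of the resulting gap, the directions agree by induction.
At the remaining times, each map always moves the point in one and the same direction, and a count identifies that direction.
No types are needed.

Two ingredients of this argument are taken from \cite{FGP}: the count of visits to either side of a point, and the choice of an endpoint from which nearby points move inwards, which appears in one case of \cite[Claim~3.3]{FGP}.
The use of the constant sign of $f^n(x)-x$ between periodic points is classical; see \cite{CH} and \cite[Section~1.1]{Blokh}.

The proofs of Theorems~\ref{thm:prime} and~\ref{thm:dense} use no outside results.
In particular, we need neither the decomposition theorem of Barge and Martin \cite{BM,CM} nor its extension to non-compact intervals in \cite{FGP}.
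For Theorem~\ref{thm:basic} we quote the standard properties of basic sets from \cite{Blokh}.
We do not revisit its local variant \cite[Theorem~4.11]{FGP}, in which only the orbits inside a common basic set are compared.

\subsection{Outline}
Section~\ref{sec:cycle} contains the combinatorial step and Section~\ref{sec:signs} the dynamical one.
The proof of Theorem~\ref{thm:prime} is completed in Section~\ref{sec:mixing}, and the rest of Section~\ref{sec:applications} treats Theorems~\ref{thm:dense} and~\ref{thm:basic}.
The appendix shows that the same arguments give the stronger forms of Theorems~\ref{thm:prime} and~\ref{thm:dense} in \cite{FGP}, where the maps need only share their stable orbits.

\subsection*{Declaration of generative AI use}
This note, including its proofs, was written by an AI language model.

\section{Recovering a prime cycle from sums of times}\label{sec:cycle}

For a self-map $f$ of a subset of $\R$, put
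\[
s_f(n,x)=\sgn\big(f^n(x)-x\big)\in\{-1,0,1\}.
\]
Following \cite{FGP}, we say that $f$ and $g$ have the same \emph{left-right behaviour} at $x$ if $s_f(n,x)=s_g(n,x)$ for all $n\geq0$.

\begin{lem}[{cf.~\cite[Lemma~2.1]{FGP}}]\label{lem:cycle}
Let $f$ and $g$ be cyclic permutations of $x_0<\dots<x_{p-1}$, where $p$ is prime.
If they have the same left-right behaviour at every point, then $f=g$.
\end{lem}

\begin{proof}
Write $x_k=f^{a_k}(x_0)=g^{b_k}(x_0)$ with $a_k,b_k\in\Z/p\Z$, so that $a_0=b_0=0$.
The times $n\in\Z/p\Z$ with $f^n(x_k)<x_k$ are the $k$ distinct residues $a_j-a_k$, $j<k$.
By assumption, they are also the residues $b_j-b_k$, $j<k$.
Adding them up gives
\begin{equation}\label{eq:sum}
\sum_{j<k}a_j-ka_k=\sum_{j<k}b_j-kb_k .
\end{equation}
Since $k$ is invertible modulo $p$ for $0<k<p$, induction on $k$ yields $a_k=b_k$ for all $k$.
Thus $f^n(x_0)=g^n(x_0)$ for all $n$, and $f=g$.
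\end{proof}

\begin{rem}
The proof is a reconstruction formula.
If $T_k$ is the sum of the times $0<n<p$ with $f^n(x_k)<x_k$, then $a_k=k^{-1}(a_0+\dots+a_{k-1}-T_k)$ in $\Z/p\Z$.
\end{rem}

\section{The period spectrum determines the left-right behaviour}\label{sec:signs}

The next statement holds for all continuous maps, with no density assumption.

\begin{thm}[{cf.~\cite[Theorem~3.2]{FGP}}]\label{thm:signs}
Let $f,g\colon\I\to\I$ be continuous with $\PER(f)=\PER(g)$.
Then $f$ and $g$ have the same left-right behaviour at every periodic point.
\end{thm}

\begin{proof}
We induct on the period $p$ of the point $x$, whose orbit we denote by $O$.
Only the times $0<n<p$ matter, so there is nothing to prove for $p=1$.

Let $F=\bigcup_{0<n<p}\Fix(f^n)$ be the set of points of period less than $p$.
It is closed in $\I$, it is the same for $f$ and $g$, and it does not contain $x$.
Let $V$ be the component of $\I\setminus F$ containing $x$.
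By the intermediate value theorem,
\begin{equation}\label{eq:constant}
s_f(n,\cdot)\text{ and }s_g(n,\cdot)\text{ are constant and non-zero on }V\qquad(0<n<p).
\end{equation}
If $F$ has no point to the left of $x$, then $V$ contains $\min O$, where all these signs equal $1$, and we are done.
Likewise, we are done if $F$ has no point to the right of $x$.
So assume that $V=(a,b)$ with $a,b\in F$, and let $m$ be the least common multiple of the periods of $a$ and $b$.

\smallskip
\emph{Step 1: times not divisible by $m$.}
If $0<n<p$ and $m\nmid n$, then some $c\in\{a,b\}$ is fixed by neither $f^n$ nor $g^n$.
By \eqref{eq:constant}, continuity at $c$, and the inductive hypothesis,
\[
s_f(n,x)=s_f(n,c)=s_g(n,c)=s_g(n,x).
\]
This finishes the proof if $m\geq p$, so assume that $m<p$.

\smallskip
\emph{Step 2: times divisible by $m$.}
We claim that
\begin{equation}\label{eq:multiples}
s_f(km,x)=s_f(m,x)\quad\text{and}\quad s_g(km,x)=s_g(m,x)\qquad(0<km<p).
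\end{equation}
The map $h=f^m$ fixes $a$ and $b$.
Suppose that $h(y)>y$ on $V$.
For $y\in V$ close enough to $a$, the points $h(y),\dots,h^k(y)$ all lie to the left of $b$.
Hence, successively,
\[
a<y<h(y)<\dots<h^k(y),
\]
and \eqref{eq:constant} gives $s_f(km,x)=s_f(km,y)=1$.
If instead $h(y)<y$ on $V$, we take $y$ close to $b$ and obtain $s_f(km,x)=-1$.
The same argument applies to $g$.

\smallskip
\emph{Step 3: counting.}
Under either map, $x$ visits each other point of $O$ exactly once at the times $0<n<p$.
Therefore
\[
\sum_{0<n<p}s_f(n,x)=\sum_{y\in O}\sgn(y-x)=\sum_{0<n<p}s_g(n,x).
\]
By Step~1, the terms with $m\nmid n$ cancel.
By Step~2, what remains is $Ns_f(m,x)=Ns_g(m,x)$, where $N\geq1$ is the number of multiples of $m$ in $\{1,\dots,p-1\}$.
So $s_f(m,x)=s_g(m,x)$, and by \eqref{eq:multiples} the signs agree at all these multiples too.
\end{proof}

\section{Applications}\label{sec:applications}

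We say that a map $h$ \emph{crosses the diagonal} on an interval $K$ if $h(y)-y$ takes both positive and negative values there.
This happens whenever $h(K)$ has points on both sides of $K$, and for continuous $h$ it forces a fixed point in $K$.

\subsection{Mixing maps}\label{sec:mixing}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
By Theorem~\ref{thm:signs} and Lemma~\ref{lem:cycle}, $f$ and $g$ agree on every orbit of prime period.
If the union of these orbits is dense, then $f=g$ by continuity.

It remains to check this density for mixing $f$, which we do as in \cite{FGP}.
A mixing map is not the identity on any interval.
So every subinterval of $\I$ contains a compact interval $K$ which lies in the interior of $\I$ and has no fixed point.
By mixing, $f^n(K)$ has points on both sides of $K$ for all large $n$.
Then $f^n$ crosses the diagonal on $K$ and has a fixed point there.
For $n$ prime, this point has period $n$.
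\end{proof}

\subsection{Maps with dense periodic points}
A \emph{block} of a finite set $O\subseteq\R$ is a set of consecutive points of $O$.
Call a cyclic permutation $f$ of $O$ \emph{admissible} if $\#O$ is prime, or if $\#O$ is twice a prime and both $f^2$-orbits are blocks.
A periodic orbit of a map is admissible if the map permutes it admissibly.

\begin{lem}\label{lem:blocks}
Let $f$ and $g$ be cyclic permutations of a finite set $O\subseteq\R$ with the same left-right behaviour at every point.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $d$ divides $\#O$ and all $f^d$-orbits are blocks, then they are also the $g^d$-orbits.
\item If $f$ is admissible, then $f^2=g^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) List the $f^d$-orbits from left to right as $Q_1,\dots,Q_d$, and suppose that $Q_1,\dots,Q_{j-1}$ are $g^d$-orbits.
No iterate of $f^d$ moves $x=\max Q_j$ to the right, so no iterate of $g^d$ does.
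The $g^d$-orbit of $x$ thus avoids $Q_{j+1},\dots,Q_d$, as well as $Q_1,\dots,Q_{j-1}$.
It has $\#O/d$ points, so it equals $Q_j$.

(ii) If $\#O$ is prime, use Lemma~\ref{lem:cycle}.
Otherwise, (i) allows us to apply that lemma to $f^2$ and $g^2$ on each of the two blocks.
\end{proof}

The next two lemmas supply admissible orbits.
They take the place of the Barge--Martin decomposition \cite{BM}; the device of iterating an interval which contains periodic points is standard in that context, see \cite[Chapter~2]{Ruette}.
In both lemmas, $f\colon\I\to\I$ is continuous and its set $P$ of periodic points is dense.
The \emph{left side} and the \emph{right side} of an interval $M\subseteq\I$ are the sets of points of $P\setminus M$ to the left and to the right of $M$.
Empty sets do not count as sides.

\begin{lem}\label{lem:sides}
Let $M\subseteq\I$ be an interval with $f^N(M)=M$ for some $N\geq1$.
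Then $f^2$ maps $P\cap M$ and each side of $M$ onto itself.
Moreover, $f^2(M)$ has the same interior as $M$, and $f^2$ fixes each endpoint of $M$ in the interior of $\I$.
\end{lem}

\begin{proof}
The sets $M_i=f^i(M)$ form an $N$-periodic sequence of intervals, and $f$ permutes $P$.
For $x\in P$, we have
\begin{equation}\label{eq:membership}
x\in M_i\iff f(x)\in M_{i+1}.
\end{equation}
For the implication from right to left, apply $f^{k-1}$, where $k$ is a common multiple of $N$ and the period of $x$.

Two points $x<y$ in one side of $M_i$ are mapped into one side of $M_{i+1}$.
Otherwise, a non-empty open subset of $(x,y)$ would be mapped into $M_{i+1}$, and a periodic point in it would violate \eqref{eq:membership}.
As $f$ maps $P\setminus M_i$ onto $P\setminus M_{i+1}$, the number of sides cannot increase with $i$.
By periodicity it is constant, and so $f$ maps each side of $M_i$ onto a side of $M_{i+1}$.

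Thus $f$ permutes the finitely many sides of the intervals $M_i$, preserving inclusions.
The left sides form one chain under inclusion and the right sides another.
No left side is comparable with a right side, for the larger of the two would be all of $P$.
So $f$ preserves or swaps the two chains.
Hence $f^2$ is an order-preserving permutation of each finite chain, and fixes every side.

Taking complements in $P$ and using \eqref{eq:membership}, we get $P\cap M=f^2(P\cap M)=P\cap M_2$, so $M$ and $M_2$ have the same interior.
Finally, an endpoint of $M$ in the interior of $\I$ is the only point in the closures of both $P\cap M$ and the adjacent side.
It is therefore fixed by $f^2$.
\end{proof}

\begin{lem}\label{lem:admissible}
Let $U\subseteq\I$ be an open interval in which $f^2$ has no fixed point.
Then there are an interval $K\subseteq U$ and $n\geq1$ such that $f^n$ crosses the diagonal on $K$, and every fixed point of $f^n$ in $K$ has an admissible orbit.
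\end{lem}

\begin{proof}
Choose a compact interval $K\subseteq U$ with periodic endpoints, and an even $N$ such that $f^N$ fixes both of them.
Then $K\subseteq f^N(K)$.
For each $i\geq0$, the intervals $f^{i+kN}(K)$ therefore increase with $k$ to an interval $M_i$, and $f(M_i)=M_{i+1}$ and $M_{i+N}=M_i$.
By Lemma~\ref{lem:sides}, the interior of $M_i$ depends only on the parity of $i$, and $K$ contains no endpoint of any $M_i$.
So $K$ lies in the interior of $M_0$, and it either lies in the interior of $M_1$ or is disjoint from $M_1$.
Put $d=1$ in the first case and $d=2$ in the second.

Now $M_i$ has points on both sides of $K$ whenever $d\mid i$, and hence so does $f^n(K)$ for all large multiples $n$ of $d$.
Take $n=dr$ with $r$ a large prime.
Then $f^n$ crosses the diagonal on $K$.
Any fixed point $z\in K$ of $f^n$ has period $r$ under $f^d$, because $f^d(z)\neq z$.
If $d=1$, its orbit is thus admissible.
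If $d=2$, then by Lemma~\ref{lem:sides} the $f^2$-orbit of $z$ stays in one side of $M_1$, while that of $f(z)$ stays in $M_1$.
These are two disjoint blocks of $r$ points each, so the orbit is again admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
The maps $f^2$ and $g^2$ agree on $\Fix(f^2)=\Fix(g^2)$.
By Theorem~\ref{thm:signs} and Lemma~\ref{lem:blocks}(ii), they also agree on every admissible orbit of $f$.
By Lemma~\ref{lem:admissible}, these sets together are dense in $\I$.
\end{proof}

\subsection{Basic sets}
Let $\I$ be compact.
A \emph{cycle of $p$ intervals} is a union $J^*$ of pairwise disjoint compact intervals $J,f(J),\dots,f^{p-1}(J)$ with $f^p(J)=J$.
Consider the points $x\in J^*$ such that $\bigcup_{k\geq0}f^k(U)$ is dense in $J^*$ for every neighbourhood $U$ of $x$ in $J^*$.
They form a closed invariant set, which is called the \emph{basic set} of $J^*$ if it is infinite.
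A map is \emph{transitive} if its whole domain is the $\omega$-limit set of some point.
We use the following known facts.

\begin{thm}[{see \cite[Section~1.2, Theorems~4.1 and~5.4, Lemma~8.3]{Blokh}}]\label{thm:blokh}
Let $f\colon\I\to\I$ be continuous and let $B$ be the basic set of a cycle $J^*$ of $p$ intervals.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item The set $B$ is perfect and maximal among the $\omega$-limit sets of $f$, and $f|_B$ is transitive.
\item For each component $J$ of $J^*$, there are a continuous monotone surjection $\phi\colon J\to[0,1]$ and a continuous transitive map $F\colon[0,1]\to[0,1]$ with $\phi\circ f^p=F\circ\phi$.
Each fibre of $\phi$ contains one or two points of $B$, and the periodic points of $F$ are dense.
\end{enumerate}
Furthermore, every infinite $\omega$-limit set which contains a periodic point lies in a basic set.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:basic}]
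Let $x\in B$, let $J$ be the component of $J^*$ containing $x$, and take $\phi$ and $F$ from Theorem~\ref{thm:blokh}.
Let $U$ be an open interval around $x$.
Since $B$ is perfect, $U\cap J\cap B$ is infinite, and so $\phi(U\cap J)$ is a non-degenerate interval.
As $F$ has a dense orbit, $F^2$ is not the identity on any interval.
Lemma~\ref{lem:admissible} thus gives a point $y$ in the interior of $\phi(U\cap J)$ with an admissible $F$-orbit, of period $n$, say.
The fibre $Z=\phi^{-1}(y)$ is a compact interval or a point.
It lies in $U$ by monotonicity, and $f^{pn}(Z)\subseteq Z$.
Hence $f^{pn}$ has a fixed point $z\in Z$.

Let $O$ be the orbit of $z$.
The $f^p$-orbits in $O$ are its intersections with the components of $J^*$, so they are blocks.
By Theorem~\ref{thm:signs} and Lemma~\ref{lem:blocks}(i), $f^p$ and $g^p$ are cyclic permutations of $O\cap J$ with the same left-right behaviour.
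The set $O\cap J$ has at most $n$ points, and $\phi$ maps it onto the orbit of $y$.
So $\phi$ restricts to a strictly monotone conjugacy between the two cycles, and $f^p|_{O\cap J}$ is admissible.
Lemma~\ref{lem:blocks}(ii) yields $f^{2p}(z)=g^{2p}(z)$.
As $z\in U$ and $U$ was arbitrary, $f^{2p}(x)=g^{2p}(x)$.

It remains to show that $B$ is a basic set of $g$.
The non-empty finite set $Z\cap B$ is mapped into itself by $f^{pn}$, so it contains a periodic point.
Thus periodic points are dense in $B$, which implies $g(B)\subseteq B$.
Given non-empty relatively open sets $W,W'\subseteq B$, transitivity makes some $W\cap f^{-k}(W')$ non-empty.
A periodic point in this set has a $g$-orbit which meets both $W$ and $W'$.
By Baire's theorem, $g|_B$ therefore has a dense orbit, and since $B$ is perfect, $B$ is an $\omega$-limit set of $g$.
By Theorem~\ref{thm:blokh}, it lies in a basic set $B'$ of $g$.
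The same argument with $f$ and $g$ exchanged shows that $B'$ is an $\omega$-limit set of $f$, so $B=B'$ by maximality.
By symmetry, every basic set of $g$ is also one of $f$.
\end{proof}

\appendix
\section{Maps which share only some of their orbits}

Let $f,g\colon\I\to\I$ be continuous.
Let $C_n$ be the set of points $x$ with
\[
f^n(x)=g^n(x)=x\quad\text{and}\quad\{f^i(x):0\leq i<n\}=\{g^i(x):0\leq i<n\}.
\]
Each $C_n$ is closed in $\I$, and $C=\bigcup_{n\geq1}C_n$ is the union of the common periodic orbits.
Consider the following hypothesis.
\begin{enumerate}[label=(H),leftmargin=*]
\item For each $n$, every interval on which $f^n$ or $g^n$ crosses the diagonal meets $C_n$.
\end{enumerate}
In \cite[Theorem~3.2, Corollaries~4.1 and~4.4]{FGP}, the assumption is that each \emph{stable} periodic orbit of either map is an orbit of the other.
This implies (H), since an interval on which an iterate crosses the diagonal contains a fixed point of that iterate which is stable in the sense of \cite[Section~3]{FGP}.
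The following statement therefore covers those three results.

\begin{thm}
Suppose that $f$ and $g$ satisfy \textup{(H)}.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item They have the same left-right behaviour at every point of $C$.
\item If the points of $C$ of prime period are dense, or if $f$ is mixing, then $f=g$.
\item If $C$ is dense, then $f^2=g^2$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Follow the proof of Theorem~\ref{thm:signs}, with $x\in C$ and $F=C_1\cup\dots\cup C_{p-1}$.
For $0<n<p$, neither $f^n$ nor $g^n$ crosses the diagonal on $V$, and neither fixes $x$.
In place of \eqref{eq:constant}, we thus have, for all $y$ in the closure of $V$ in $\I$,
\begin{equation}\label{eq:weak}
s_f(n,y)\in\{0,s_f(n,x)\}\quad\text{and}\quad s_g(n,y)\in\{0,s_g(n,x)\}.
\end{equation}
The comparisons with $\min O$ and $\max O$, and the one with $c$ in Step~1, involve non-zero signs only, so \eqref{eq:weak} suffices for them.
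In Step~2, suppose that $h(x)>x$, and let $a'$ be the largest fixed point of $h$ in $[a,x]$.
Then $h(y)>y$ on $(a',x)$.
As before, $h^k(y)>y$ for $y$ just to the right of $a'$, and \eqref{eq:weak} gives $s_f(km,x)=1$.
The case $h(x)<x$ is symmetric, and the same applies to $g$.
Step~3 is unchanged.

(ii) By (i) and Lemma~\ref{lem:cycle}, the maps agree on each common orbit of prime period.
If $f$ is mixing, the points of prime period in Section~\ref{sec:mixing} come from crossings, so by (H) they can be chosen in $C$.

(iii) By Lemma~\ref{lem:admissible} and (H), the points of $C$ with admissible $f$-orbits are dense in $\I\setminus\Fix(f^2)$.
At these points $f^2=g^2$, by (i) and Lemma~\ref{lem:blocks}(ii).
In the interior of $\Fix(f^2)$, the points of $C$ are dense and fixed by $g^2$.
So $f^2=g^2$ on a dense set, and hence everywhere.
\end{proof}

\end{document}
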